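\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\title{A note on the exact Fermi energy of a Fermi gas\\ in convex traps in $d$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average energy of $N$ ideal fermions at zero temperature is compared with their Fermi energy, using the exact levels of a $d$-dimensional trap. An earlier note (M. M. Faruk, arXiv:1503.02643) found from the semiclassical density of states that the ratio of the two tends to one as $d\to\infty$ in every power law trap. Here this is first proved for the exact levels, uniformly in $N$, for any trap and any kinematic parameter. That ratio is inflated by the zero-point energy, and the main result removes it. For nonrelativistic fermions, with energies measured from the lowest level, the ratio tends to one uniformly over convex traps of bounded anisotropy if and only if $d\to\infty$ and $N$ grows faster than every power of $d$. In any convex trap with the symmetry of the cube it differs from one by at most $4/d+9\ln(6d)/\ln N$. The proof rests on new bounds for the number of low levels. A convex trap has at most $(d+1)^{784k^2}$ levels within $k$ fundamental gaps of the lowest one, and at most $(6d)^{3k}$ if it is even in each coordinate.
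\end{abstract}

Ideal quantum gases are the basic models of quantum statistics \cite{pathria}, and in an external potential they give the first approximation to trapped atomic gases. Acharyya \cite{acharyya} noticed that the average energy $\langle E\rangle$ of a free fermion approaches the Fermi energy $E_F$ as the dimension $d$ grows. Faruk \cite{faruk} extended this to the kinetic energy $|p|^l$ and to power law traps with exponents $n_i$. There the semiclassical density of states gives $\langle E\rangle=\frac{\chi}{\chi+1}E_F$ with $\chi=d/l+\sum_i1/n_i$, and he concluded that in infinite dimension all fermions lie on the Fermi surface. This calculation takes $N\to\infty$ before $d\to\infty$, so it cannot tell how many particles the effect requires.

For the exact levels, the strongest related results are the universal eigenvalue inequalities. Yang \cite{yang} and Harrell and Stubbe \cite{hs} proved $E_F\le(1+4/d)\langle E\rangle$ for $l=2$. Analogues are known for $l=1$ \cite{hy}, and for hard walls with even or rational $l\ge2$ \cite{cy,im,cz}. These inequalities do not locate the fermions within the Fermi sea, because the zero-point energy grows with $d$. In an isotropic harmonic trap with $N$ fixed, even the lowest level divided by $E_F$ tends to one. Energies should therefore be measured from the lowest level, and this calls for an upper bound on the number of low levels.

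The closest bound of that kind is due to E. Milman \cite{milman}, who compares all levels with those of an oscillator. In the present setting it needs a positive pointwise lower bound on the Hessian of $-\ln\phi_1$, where $\phi_1$ is the ground state, and this already fails for the potential $|x|$. Without such a bound, it is known that the first excited level has multiplicity at most $d$, and that the first even and odd levels interlace \cite{klartag,bk}; see \cite{clz} for an application to convex Dirichlet domains. We are not aware of an earlier bound, polynomial in $d$, for all levels of a convex trap in terms of the gap alone. We prove one below and use it to find the particle number at which the fermions gather at the Fermi surface.

Consider $N\ge2$ spinless ideal fermions with the one-particle Hamiltonian
\begin{equation}
H=|p|^l+U(x),\qquad x\in\mathbb R^d,\quad l>0,\quad \hbar=1 .
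\end{equation}
The trap $U$ is continuous, has minimum zero and tends to infinity with $|x|$. For $l=2$ we also allow a convex trap to have hard walls, so that $U=+\infty$ outside a convex set with nonempty interior. The power law traps are $U=\sum_ic_i|x_i/a_i|^{n_i}$ with positive constants $a_i,c_i,n_i$. Let $E_1\le E_2\le\cdots$ be the levels, counted with multiplicity, and let $\phi_j$ be real orthonormal eigenfunctions. Then
\begin{equation}
E_F=E_N,\qquad \langle E\rangle=\frac1N\sum_{j\le N}E_j .
\end{equation}
For $l=2$ we also define
\begin{equation}\label{defs}
\delta=1-\frac{\langle E\rangle-E_1}{E_F-E_1},\qquad \omega=E_2-E_1,\qquad \kappa=\frac{E_1}{d\,\omega}.
\end{equation}
Thus $\delta$ is the mean depth of a fermion below the Fermi level, as a fraction of the depth of the Fermi sea. The number $\kappa$ is the zero-point energy per dimension in units of the gap $\omega$, and it is our measure of anisotropy. In a harmonic trap it is half the ratio of the mean frequency to the lowest one.

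We begin with arbitrary $l$ and $d\ge2$, adapting the sum rules of \cite{hs,hs2,hy,cy,im}. Put $P=(|p|^2+m^2)^{1/2}$ and use $G(p)=P^l$ as the kinetic energy. We take $m=0$ if $l\ge2$. If $l<2$ we take $m>0$ and let $m\to0$ at the end, which moves each level by at most $m^l$. Set
\[
y_j=\max(E_F-E_j,0),\qquad \gamma=\max(2,2/l),\qquad w_{jk}=\frac{y_j^\gamma-y_k^\gamma}{E_k-E_j},
\]
with $w_{jk}=0$ if $E_j=E_k$. The function $E\mapsto\max(E_F-E,0)^{\gamma-1}$ is convex, so the trapezoid rule gives
\begin{equation}\label{trap}
0\le w_{jk}\le\tfrac\gamma2\,(y_j^{\gamma-1}+y_k^{\gamma-1}).
\end{equation}
Fix a direction $i$. Let $g_{jk}=\int\phi_j\phi_ke^{\mathrm isx_i}dx=g_{kj}$ and $D=G(p+se_i)-G(p)$, and write $\langle\cdot\rangle_j$ for the average in $\phi_j$. Since $e^{-\mathrm isx_i}He^{\mathrm isx_i}=H+D$, we have $\sum_k(E_k-E_j)|g_{jk}|^2=\langle D\rangle_j$. Symmetrizing,
\begin{equation}
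S:=\sum_{j,k}w_{jk}(E_k-E_j)^2|g_{jk}|^2=2\sum_jy_j^\gamma\langle D\rangle_j .
\end{equation}
The momentum distribution of a real function is even. Hence $S/s^2\to\sum_jy_j^\gamma\langle\partial_i^2G\rangle_j$ as $s\to0$, by dominated convergence and $\langle G\rangle_j\le E_j$. Define
\begin{equation}\label{sigma}
\sigma=\left\{\begin{array}{ll}
\dfrac{2\max(l,1)}{d+l-2}, & l\le2,\\[3mm]
\dfrac{2l(d+l-2)}{d^2}, & l>2 .
\end{array}\right.
\end{equation}

For $l\le2$ we have $D^2\le Cs^2(1+G)$ when $|s|\le1$, and $\sum_k(E_k-E_j)^2|g_{jk}|^2=\langle D^2\rangle_j$. Eq.~(\ref{trap}) then gives $S\le\gamma\sum_jy_j^{\gamma-1}\langle D^2\rangle_j$. Divide by $s^2$, let $s\to0$ and sum over $i$. Since $\Delta G\ge l(d+l-2)P^{l-2}$ and $|\nabla G|^2\le l^2P^{2l-2}$, we get
\[
\sum_jy_j^{\gamma-1}\big\langle P^{l-2}(y_j-\sigma P^l)\big\rangle_j\le0 .
\]
As $P^{l-2}$ is nonincreasing in $P$, we have $P^{l-2}(y-\sigma P^l)\ge(y/\sigma)^{1-2/l}(y-\sigma P^l)$ for $y>0$. Therefore
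\begin{equation}\label{weighted}
\sum_{j:\,y_j>0}y_j^{\,r}\,(y_j-\sigma E_j)\le0
\end{equation}
with $r=\gamma-2/l\ge0$.

For $l>2$ let $\pi_{jk}=\langle\phi_j,p_i\phi_k\rangle=-\pi_{kj}$. The relation $[p_i,e^{\mathrm isx_i}]=se^{\mathrm isx_i}$ gives $sg_{jj}=2\sum_k\pi_{jk}g_{jk}$. By the Cauchy--Schwarz inequality and Eq.~(\ref{trap}),
\[
s^2\Big|\sum_jy_j^2g_{jj}\Big|^2=\Big|\sum_{j,k}w_{jk}(E_k-E_j)g_{jk}\pi_{jk}\Big|^2\le2S\sum_jy_j\langle p_i^2\rangle_j .
\]
Divide by $s^2$, let $s\to0$, take square roots and sum over $i$. The Cauchy--Schwarz and Jensen inequalities give
\[
\Big(\sum_jy_j^2\Big)^2\le\sigma\sum_jy_j^2E_j^{1-2/l}\sum_jy_jE_j^{2/l}\le\sigma\sum_jy_j^2\sum_jy_jE_j .
\]
The last step is Chebyshev's sum inequality, with weights $y_j^2$, for the nondecreasing sequences $E_j^{1-2/l}$ and $E_j^{2/l}/y_j$. So Eq.~(\ref{weighted}) holds with $r=1$.

Both factors in Eq.~(\ref{weighted}) are nonincreasing in $j$, so Chebyshev's inequality lets us drop the weights $y_j^r$. Adding the occupied levels with $y_j=0$ only lowers the sum. Hence, for every $N$,
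\begin{equation}\label{univ}
E_F-\langle E\rangle\le\sigma\langle E\rangle .
\end{equation}
From now on $l=2$, where $\sigma=4/d$ and the argument also covers $d=1$. Since $\langle E\rangle\le E_1+(E_F-E_1)$,
\begin{equation}\label{reduce}
\delta\le\frac4d+\frac{4E_1}{d\,(E_F-E_1)}=\frac4d+\frac{4\kappa\,\omega}{E_F-E_1}.
\end{equation}
The remaining task, and the main one, is to show that $N$ fermions force the Fermi sea to be many gaps deep.

Let $U$ be convex. Replace it by its Moreau envelope $\min_y[U(y)+L^2|x-y|^2]$ with large $L$, smooth the result with a narrow Gaussian, and add $\eta^2|x|^2$ with small $\eta$. These steps preserve convexity and orthogonal symmetries. They change $\min U$ and each level as little as we wish, since the first and third converge monotonically as forms and the second uniformly. So we may assume that $U$ is smooth and that $\nabla^2U$ lies between two positive constants. Write
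\[
\phi_1=e^{-W},\qquad A=\nabla^2W,\qquad d\mu=\phi_1^2\,dx .
\]
Then $A$ also lies between two positive constants. Indeed, by a theorem of Brascamp and Lieb \cite{bl}, $e^{\tau\Delta}$ turns an upper or lower bound $\alpha>0$ on the Hessian of $-\ln\psi$ into the bound $\alpha/(1+2\tau\alpha)$. Multiplication by $e^{-\tau U}$ adds $\tau\nabla^2U$ to this Hessian, and the claim follows from the Trotter product formula.

The excitation energies $E_j-E_1$ are the eigenvalues of $\Lambda=-\Delta+2\nabla W\cdot\nabla$ in $L^2(\mu)$. This operator has the quadratic form $\|\nabla f\|^2$ and is essentially self-adjoint on $C_c^\infty$. Norms and scalar products now refer to $\mu$, and $\Lambda$ acts on vectors and matrices entry by entry. Differentiating $\Lambda f$ once, and the equation $|\nabla W|^2-\Delta W=U-E_1$ twice, gives
\begin{equation}\label{ident}
\nabla\Lambda f=(\Lambda+2A)\nabla f,\qquad \Lambda A+2A^2=\nabla^2U\ge0 .
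\end{equation}
By the first identity, the gradient of a nonconstant eigenfunction of $\Lambda$ is an eigenvector of $\Lambda+2A$ with the same eigenvalue. So $\nabla e^{-\tau\Lambda}f=e^{-\tau(\Lambda+2A)}\nabla f$ for all $f$ in the form domain. Now contract the second identity with $X_aX_b$, where $X$ is a vector field, and integrate by parts using $\Lambda(uv)=u\Lambda v+v\Lambda u-2\nabla u\cdot\nabla v$. The result is
\begin{equation}\label{second}
\langle AX,\Lambda X\rangle+\|AX\|^2\ge\sum_i\langle\partial_iX,A\,\partial_iX\rangle .
\end{equation}
This holds first for $X\in C_c^\infty$, and then on the domain of $\Lambda$ because $A$ is bounded.

The matrix $A$ may be very small at some points, but we claim that it cannot be small on average. With $Q(f)=\langle\nabla f,A\nabla f\rangle$, every $f$ in the form domain satisfies
\begin{equation}\label{key}
2Q(f)\ge\Gamma\,\mathrm{Var}_\mu(f),\qquad \Gamma=(\omega/28)^2 .
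\end{equation}
To prove it, let $\lambda>0$ be the minimum of $Q(f)/\mathrm{Var}_\mu(f)$. It is attained, since $Q$ is equivalent to the form of $\Lambda$, which has discrete spectrum. Take a minimizer $f$ of mean zero and put
\[
f_\tau=e^{-\tau\Lambda}f,\qquad X=\nabla f_\tau,\qquad h(\tau)=\|f_\tau\|^2,\qquad v(\tau)=\int X\,d\mu,\qquad I=\int_0^\infty|v|^2d\tau .
\]
Then $h'=-2\|X\|^2$ and $v'=-2\int AX\,d\mu$. Also $|v|\le\|X\|$, so $I$ is finite and $v\to0$ as $\tau\to\infty$. Since $\partial_iX=\nabla\partial_if_\tau$, the right side of Eq.~(\ref{second}) equals $\sum_iQ(\partial_if_\tau)$, which is at least $\lambda(\|X\|^2-|v|^2)$. Consequently
\[
\frac{d}{d\tau}\big[Q(f_\tau)-\lambda h\big]=-2\langle AX,(\Lambda+2A)X\rangle+2\lambda\|X\|^2\le-2\|AX\|^2+2\lambda|v|^2 .
\]
The bracket vanishes at $\tau=0$ and is never negative, so
\begin{equation}\label{budget}
\int_0^\infty\|AX\|^2d\tau\le\lambda I .
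\end{equation}
It follows that $\int_0^\infty|v'|^2d\tau\le4\lambda I$, and hence $|v|^2\le2\int_0^\infty|v||v'|\,d\tau\le4\sqrt\lambda\,I$ at all times. So at most half of $I$ comes from times before $\tau_0=1/(8\sqrt\lambda)$, and
\begin{equation}\label{late}
I\le2\int_{\tau_0}^\infty\|X\|^2d\tau=h(\tau_0)\le e^{-\omega\tau_0}h(\tau_0/2).
\end{equation}
On the other hand $\lambda h\le Q(f_\tau)\le\|X\|\,\|AX\|$, which can be written as $2\lambda^2\le\|AX\|^2(1/h)'$. Take the square root, integrate over $[0,\tau_0/2]$ and apply the Cauchy--Schwarz inequality. With Eqs.~(\ref{budget}) and (\ref{late}),
\[
\frac{\lambda}{128}=2\lambda^2\Big(\frac{\tau_0}2\Big)^2\le\frac1{h(\tau_0/2)}\int_0^{\tau_0/2}\|AX\|^2d\tau\le\lambda e^{-\omega\tau_0}.
\]
Thus $\omega\tau_0\le7\ln2$, that is $2\lambda\ge2\omega^2/(56\ln2)^2\ge\Gamma$. This proves Eq.~(\ref{key}).

Now we can count levels. Let $\mathcal N(z)$ be the number of eigenvalues of $\Lambda$ in $[0,z]$. Let $z\ge\omega$, let $f\ne0$ be a combination of eigenfunctions with eigenvalues in $(0,z]$, and put $X=\nabla f$. Then $\|\Lambda f\|^2\le z\|X\|^2$ and $\|X\|^2\le z\|f\|^2$, so Eqs.~(\ref{ident}) and (\ref{key}) give
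\begin{equation}\label{lower}
\langle X,\Lambda X\rangle=\|\Lambda f\|^2-2Q(f)\le z'\|X\|^2,\qquad z'=z-\Gamma/z .
\end{equation}
So differentiation lowers the energy, as it does for an oscillator. In particular the projection of $X$ on the eigenvalues in $[0,z']$ is not zero. We obtain an injective linear map from a space of dimension $\mathcal N(z)-1$ into one of dimension $d\,\mathcal N(z')$, whence $\mathcal N(z)\le(d+1)\mathcal N(z')$. Here $z'>0$ and $z'^2\le z^2-\Gamma$, while $\mathcal N=1$ on $[0,\omega)$. Induction on the integer part of $z^2/\Gamma$ gives
\begin{equation}\label{count1}
\mathcal N(z)\le(d+1)^{784z^2/\omega^2},\qquad\text{and so}\qquad E_F-E_1\ge\frac{\omega}{28}\sqrt{\frac{\ln N}{\ln(d+1)}} .
\end{equation}

The square root can be removed when the convex trap is even in each coordinate. For $t=(t_1,\dots,t_d)$ with positive entries, let
\[
H_t=\sum_it_ip_i^2+U,\qquad Z(t)=\mathrm{Tr}\,e^{-\beta H_t},\qquad K_i=\langle p_i^2\rangle_1 ,
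\]
and let $E_1(t)$ be the lowest level of $H_t$. Let $Z_i(t)$ be the trace over functions odd in $x_i$, and $Z_0(t)$ the trace over functions even in every coordinate. Clearly $Z\le Z_0+\sum_iZ_i$. We need three further facts.

First, if $f$ in Eq.~(\ref{lower}) is even in every coordinate, then $X_i$ is odd in $x_i$. The same injection shows that, for each $z$, the number of fully even eigenvalues in $(0,z]$ is at most the sum over $i$ of the numbers of eigenvalues in $[0,z]$ that are odd in $x_i$. This applies to $H_t$ after rescaling the coordinates. Taking the Laplace transform,
\begin{equation}\label{even}
Z_0(t)\le e^{-\beta E_1(t)}+\sum_iZ_i(t).
\end{equation}

Second, $Z_i$ is the trace in the half-space $x_i>0$ with a hard wall. Write it as a limit of integrals over closed paths with time step $\tau$. The rearrangement inequality of \cite{bll} states that the integral of a product of nonnegative functions of real linear forms does not decrease when each function is replaced by its symmetric decreasing rearrangement. Apply it to the $i$th coordinates of the path, with the other coordinates fixed. The Gaussian factors are unchanged. Since $U$ is nondecreasing in $|x_i|$, the factor $e^{-\tau U}1_{x_i>0}$ becomes $e^{-\tau U(\dots,2x_i,\dots)}$. Using $2x_i$ as the new coordinate,
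\begin{equation}\label{odd}
Z_i(t)\le Z(t_1,\dots,4t_i,\dots,t_d).
\end{equation}

Third, the Gaussian B-theorem \cite{cfm} states that $\mathbb E\,F(e^{s_1}\xi_1,\dots,e^{s_n}\xi_n)$ is log-concave in $(s_1,\dots,s_n)$ when $\xi$ is a standard Gaussian vector and $F$ is even and log-concave. (It is stated there for indicators of symmetric convex sets, and the proof for such $F$ is the same.) With independent Brownian motions $B_i$, the Feynman--Kac formula gives
\[
E_1(t)=-\lim_{\beta\to\infty}\frac1\beta\ln\mathbb E\exp\Big(-\int_0^\beta U\big(\sqrt{2t_1}B_1(\tau),\dots,\sqrt{2t_d}B_d(\tau)\big)d\tau\Big).
\]
The exponential is an even log-concave function of the path. By discretizing time we see that $E_1(t)$ is convex in $(\ln t_1,\dots,\ln t_d)$. For this use of the B-theorem with hard walls, see \cite{fp}. The variational bound $E_1(t)\le E_1+\sum_i(t_i-1)K_i$ is an equality at $t=(1,\dots,1)$, so it fixes the tangent plane of this convex function there. Hence
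\begin{equation}\label{tangent}
E_1(t)\ge E_1+\sum_iK_i\ln t_i .
\end{equation}

Eqs.~(\ref{even}) and (\ref{odd}) combine into the recursion
\begin{equation}\label{rec}
Z(t)\le e^{-\beta E_1(t)}+2\sum_iZ(t_1,\dots,4t_i,\dots,t_d).
\end{equation}
Start from $t=(1,\dots,1)$, iterate $r$ times and apply Eq.~(\ref{tangent}) to each ground state term. With $q=\sum_i4^{-\beta K_i}$,
\[
\mathrm{Tr}\,e^{-\beta H}\le e^{-\beta E_1}\sum_{j<r}(2q)^j+(2d)^r\max_{\nu_1+\dots+\nu_d=r}Z(4^{\nu_1},\dots,4^{\nu_d}),
\]
where the $\nu_i$ are nonnegative integers. Since $U\ge\eta^2|x|^2$, we have $Z(t)\le\prod_i[2\sinh(\beta\eta\sqrt{t_i})]^{-1}$. Some $\nu_i$ is at least $r/d$, so the last term is $O\big((2d)^r\exp(-\beta\eta\,2^{r/d})\big)$ and vanishes as $r\to\infty$. Therefore
\begin{equation}\label{partition}
\sum_je^{-\beta(E_j-E_1)}\le\frac1{1-2q}\qquad\text{whenever } q=\sum_i4^{-\beta K_i}<\frac12 .
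\end{equation}

Eq.~(\ref{partition}) also holds for every power law trap, including the nonconvex ones with $n_i<1$. In one dimension Eq.~(\ref{even}) holds because even and odd levels alternate, and Eq.~(\ref{odd}) used only that $U$ is a nondecreasing function of $|x|$. Moreover $H_t$ is unitarily equivalent to $t^{n/(n+2)}H$. This gives $K=nE_1/(n+2)$, Eq.~(\ref{tangent}) and the vanishing of the last term above. In $d$ dimensions the partition function factorizes, and $\prod_i(1-2\cdot4^{-\beta K_i})\ge1-2q$.

Let $K=\min_iK_i$ and choose $\beta=\ln(6d)/(K\ln4)$, so that $q\le1/6$. Eq.~(\ref{partition}) gives $(N-1)e^{-\beta(E_F-E_1)}\le1/2$, and so $N\le e^{\beta(E_F-E_1)}$. The trial state $x_i\phi_1$ and the uncertainty relation give $\omega\le1/\langle x_i^2\rangle_1\le4K_i$. Hence
\begin{equation}\label{count2}
E_F-E_1\ge K\ln4\,\frac{\ln N}{\ln(6d)}\ge\frac\omega3\,\frac{\ln N}{\ln(6d)} .
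\end{equation}

Suppose that the trap is also invariant under permutations of the coordinates, as every spherical trap is. Then all $K_i$ equal $K$. For a convex trap the virial theorem gives $2dK=\langle x\cdot\nabla U\rangle_1\ge\langle U\rangle_1$, so $E_1\le3dK$. For a power law with common exponent $n$ we have $E_1=(1+2/n)dK$. The parameter $\kappa$ now drops out of Eqs.~(\ref{reduce}) and (\ref{count2}), leaving
\begin{equation}\label{cubic}
\delta\le\left\{\begin{array}{ll}
\dfrac4d+9\,\dfrac{\ln(6d)}{\ln N}, & \text{convex traps with the symmetry of the cube},\\[4mm]
\dfrac4d+3\Big(1+\dfrac2n\Big)\dfrac{\ln(6d)}{\ln N}, & U=c\sum_i|x_i|^n,\ n>0 .
\end{array}\right.
\end{equation}

Harmonic traps show that $d$ and $\ln N/\ln d$ must both be large. Their excitation energies are $\sum_i\omega_i\nu_i$ with integers $\nu_i\ge0$. If all quantum numbers but $\nu_i$ are fixed, the occupied values of $\nu_i$ form an interval $0,\dots,r$. Over this interval $\omega_i\nu_i$ has the same mean as $\omega_i(r-\nu_i)$, and the latter is at most the distance of the level from $E_F$. Summing over the intervals and over $i$ gives $\langle E\rangle-E_1\le d\,(E_F-\langle E\rangle)$, that is $\delta\ge1/(d+1)$.

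Next take each $\omega_i$ equal to $1$ or $2$, so that $\kappa\le1$. Let $J\ge1$ be the least integer with $\binom{d+J}{J}\ge N$, and let $M$ be the number of states with excitation energy at most $J$. Then $M\ge N$ if all $\omega_i=1$, and $M<N$ if all $\omega_i=2$. Raising one frequency from $1$ to $2$ reduces $M$ by at most a factor of two, as the map $\nu_i\mapsto\lfloor\nu_i/2\rfloor$ shows. So one of these traps has $N/2\le M<N$. In it $E_F-E_1\ge J+1$, while at least half of the fermions have excitation energy at most $J$. Thus for every $d$ and $N$ there is a harmonic trap with $\kappa\le1$ and
\begin{equation}\label{sharp}
\delta\ge\max\Big\{\frac1{d+1},\ \frac1{2(J+1)}\Big\}.
\end{equation}
The right side stays away from zero if $d$ is bounded. It also does so if $d\to\infty$ with $N$ below a fixed power of $d$, for then $J$ is bounded.

More precisely, let $0<\theta<1$ and $2\le d\le N\le2^{d^{1-\theta}}$. From $N>\binom{d+J-1}{J-1}\ge2^{\min(J-1,d)}$ we get $J-1<d^{1-\theta}$. The bound $\binom{d+j}{j}\ge(d/j)^j$ then gives $N>d^{\,\theta(J-1)}$. So $J+1\le3\ln N/(\theta\ln d)$, and Eq.~(\ref{sharp}) gives $\delta\ge\theta\ln d/(6\ln N)$. Together with Eqs.~(\ref{univ}), (\ref{reduce}), (\ref{count1}) and (\ref{count2}), this proves the following theorem.

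\textbf{Theorem}: {\em Consider $N\ge2$ ideal fermions at zero temperature, with the exact levels of $H=|p|^l+U$, and let $\delta$ and $\kappa$ be as in Eq.~(\ref{defs}).

(a) For every trap, every $l>0$ and $d\ge2$, we have $E_F/(1+\sigma)\le\langle E\rangle\le E_F$ with $\sigma$ given by Eq.~(\ref{sigma}). So $\langle E\rangle/E_F\to1$ as $d\to\infty$, uniformly in $N$ and $U$.

(b) For $l=2$ and every convex trap, the levels obey Eq.~(\ref{count1}), and
\[
\delta\le\frac4d+112\,\kappa\sqrt{\frac{\ln(d+1)}{\ln N}} .
\]

(c) For $l=2$, every convex trap that is even in each coordinate, and every power law trap, satisfies
\[
E_F-E_1\ge\frac\omega3\,\frac{\ln N}{\ln(6d)},\qquad \delta\le\frac4d+12\,\kappa\,\frac{\ln(6d)}{\ln N}.
\]
With the symmetry of the cube, Eq.~(\ref{cubic}) holds.

(d) Let $l=2$ and fix $\kappa_0\ge1$. Along any sequence of pairs $(d,N)$, the supremum of $\delta$ over convex traps with $\kappa\le\kappa_0$ tends to zero if and only if
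\[
d\to\infty\qquad\text{and}\qquad\frac{\ln N}{\ln d}\to\infty .
\]
For the traps in (c) with $\kappa\le\kappa_0$, and $2\le d\le N\le2^{d^{1-\theta}}$, the supremum of $\delta$ lies between two positive multiples of $\ln d/\ln N$, which depend only on $\kappa_0$ and $\theta$.}

The semiclassical ratio $\chi/(\chi+1)$ is the limit of the exact one as $N\to\infty$, so part (a) contains the theorem of Ref.~\cite{faruk}. It is an adaptation of known methods, and for $l=2$ it is the inequality of \cite{yang,hs}. The main new content is in parts (b)--(d), where the zero-point energy is removed. By Markov's inequality, at most a fraction $\sqrt\delta$ of the fermions lie deeper than $\sqrt\delta\,(E_F-E_1)$ below the Fermi level. So the picture of a gas sitting on its Fermi surface is correct in every convex trap of bounded anisotropy, once $d$ is large and $N$ is superpolynomial in $d$. For instance $N=d^{\ln d}$ is enough.

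Neither assumption on the trap can be dropped. A harmonic trap with one sufficiently soft direction behaves as a one-dimensional one and has $\delta=1/2$, so a bound on $\kappa$ is needed. As for convexity, take an isotropic harmonic well together with $M$ distant copies, each raised by one oscillator quantum, and let $N=M+d+2$. As the wells move apart, $\kappa\to1/2$ and $\delta\to1/2$, however large $M$ is.

Some questions remain open. We have proved parts (b)--(d) only for $l=2$, and we do not know whether the square root in (b) can be removed without symmetry. For $N$ beyond the range in (d), the bound in (c) may exceed Eq.~(\ref{sharp}) by a factor of order $\ln d$. The numerical constants have not been optimized.

\section{Acknowledgement}
The question comes from Refs.~\cite{acharyya,faruk}. The idea of comparing levels through the gradients of eigenfunctions, their means and their parities is taken from Klartag \cite{klartag} and Barthe and Klartag \cite{bk}. The second identity in Eq.~(\ref{ident}) is classical in the study of log-concave ground states \cite{swyy}, and the rearrangement of partition functions goes back to Luttinger \cite{luttinger}.

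\end{document}
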